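\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BE}{\mathbb E}
\newcommand{\BHH}{\mathbb H^2\times\mathbb R}
\newcommand{\SL}{\widetilde{\mathrm{SL}}_2(\mathbb R)}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} #2\par\smallskip\noindent{\em Proof of Step #1:} }

\begin{document}

\title[$H$-Surfaces with Arbitrary Topology]{Constant Mean Curvature Surfaces with Arbitrary Topology in $\BHH$ and $\SL$}
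\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $0\leq H<\frac12$, we realize all open orientable surfaces as properly embedded minimizing surfaces of constant mean curvature $H$ in $\BHH$, and more generally in each of the homogeneous spaces $\BE(-1,\tau)$.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Ros predicted that $\BHH$ contains properly embedded minimal surfaces of every open orientable topological type. Mart\'in and Rodr\'iguez \cite{MR} proved it for planar domains. Coskunuzer \cite{Co1} proved it in general, with area minimizing examples. In $\BH^3$, the corresponding theorem is due to Mart\'in and White \cite{MW}. It was extended in \cite{Co2} to surfaces of constant mean curvature $H<1$. We call surfaces of constant mean curvature $H$ simply {\em $H$-surfaces}.

This paper answers the question raised in \cite[Section 5.1]{Co1}: {\em does every open orientable surface also occur as a complete embedded $H$-surface in $\BHH$ when $0<H<\frac12$?} The examples known to us in this range have special topologies. They include the genus zero $k$-noids and the saddle towers of \cite{Pl,CMR}, and the periodic surfaces of \cite{MRR}. Castro-Infantes and Santiago \cite{CS} constructed examples of genus one with $k\geq3$ ends, embedded for $H>\frac12\cos\frac\pi k$, and periodic examples with infinitely many ends.

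We work in the homogeneous space $\BE(-1,\tau)$, which is $\BHH$ for $\tau=0$, and $\SL$ with a left invariant metric for $\tau\neq0$.

\begin{thm}\label{main1}
Let $\tau\in\BR$ and $0\leq H<\frac12$. Every connected open orientable surface $S$ is homeomorphic to a complete, properly embedded, minimizing $H$-surface in $\BE(-1,\tau)$.
\end{thm}

Minimizing $H$-surfaces (Definition \ref{mindef}) are area minimizing when $H=0$. Thus the main theorem of \cite{Co1} is the case $H=\tau=0$, and our proof does not use it. To our knowledge every other case is new. This includes $H=0$, $\tau\neq0$, where the asymptotic Plateau problem was studied in \cite{KMR,Ca}. By scaling, the theorem holds in $\BE(\kappa,\tau)$ whenever $4H^2+\kappa<0$. The constant $\frac12$ cannot be increased, as there are no nonempty minimizing $H$-surfaces for $H>\frac12$ (Theorem \ref{sharp}). We do not settle the case $H=\frac12$.

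The constructions of \cite{MW,Co1,Co2} attach bridges, one at a time, to Jordan curves at infinity. As explained in \cite{Co1}, the results of \cite{NSST} obstruct this approach in $\BHH$ when $H>0$. In fact, for $0<H\leq\frac12$, no properly embedded annular end has bounded height \cite{HMR}. We replace the bridge principle by a realization principle (Theorem \ref{realize}), which produces the whole surface from one minimization problem.

The method is the following. We draw a trivalent tree with long edges in $\BH^2$, and label its complementary faces with intervals. The labels define a polyhedral model surface, together with barriers. We take any minimizer between the barriers. As the edges become longer, every nonempty pointed limit of such minimizers is a vertical graph or a vertical cylinder, and is topologically a plane. So the minimizer and the model are a bounded distance apart, and both are topologically trivial on a much larger scale. This forces them to be homeomorphic. It then remains to choose labels whose model is $S$. The ideas of controlling topology through limits under ambient isometries, and of following a simple exhaustion \cite{FMM} of $S$, are taken from \cite{MW,Co1}.

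Section \ref{secprem} contains the definitions and the basic tools. We prove the realization principle in Section \ref{secrealize}, and Theorem \ref{main1} in Section \ref{secconstruction}. Section \ref{secremarks} concerns the range of $H$ and the geometry of the examples. The appendix contains the construction of the barriers and the analysis of the limits.

\section{Preliminaries}\label{secprem}

Let $\BH^2=\{(x,y)\mid y>0\}$, and let $\BE=\BE(-1,\tau)$ be $\BHH$ with the metric
$$\frac{dx^2+dy^2}{y^2}+\Big(dz+2\tau\frac{dx}{y}\Big)^2 .$$
Since $dx/y$ has unit length in $\BH^2$, this metric is bi-Lipschitz to the product metric, and it has the same volume form. Let $\Pi:\BE\to\BH^2$ be the projection. Functions on $\BH^2$ are also regarded as functions on $\BE$. We write $\xi=\partial_z$, and $T_t$ for the vertical translation by $t$.

The isometries $(x,y,z)\mapsto(\alpha x+\beta,\alpha y,z+t)$, $\alpha>0$, act simply transitively and commute with vertical translations. Fix a point $o\in\BE$. To {\em center at $p$} is to apply the one which takes $p$ to $o$. The {\em flip} $(x,y,z)\mapsto(-x,y,-z)$ is also an isometry.

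\medskip
\noindent{\bf Convention:} We put $h=2H$. Except in Theorem \ref{sharp}, we assume $0\leq h<1$, and define $r_*\geq0$ by $\tanh r_*=h$. All constants may depend on $h$ and $\tau$. A {\em plane} is a surface homeomorphic to $\BR^2$.
\medskip

A {\em region} is an open set $K\subset\BE$ whose boundary is a smooth properly embedded surface, with $K$ locally on one side. We allow $K=\emptyset$ and $K=\BE$. The outward unit normal is $\nu$. For a set $K$ of locally finite perimeter and a bounded open set $O$, let
$$\F(K;O)=\Per(K;O)+h\Vol(K\cap O).$$

\begin{defn}\label{mindef}
A region $K$ is {\em minimizing} if $\F(K;O)\leq\F(K';O)$ whenever $K\triangle K'\Subset O$. Its boundary is then called a {\em minimizing $H$-surface}.
\end{defn}

Such a surface $\Sigma$ is complete and satisfies $\dv_\Sigma\nu=-2H$. For $H=0$, each compact piece of $\Sigma$ has least area among all surfaces with the same boundary, because two such surfaces together bound a bounded set mod $2$.

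The next lemma collects standard facts, valid for all $h\geq0$. See \cite[Part III]{Ma}, and \cite{Mo} for the Riemannian setting.

\begin{lem}[Regularity and Convergence]\label{gmt}
A set which minimizes $\F$ under compactly supported changes in an open subset of $\BE$ has smooth embedded boundary there, after a modification of measure zero. If $K_n$ minimizes in $O_n$, and the open sets $O_n$ exhaust $\BE$, then a subsequence converges in $L^1_{loc}$ to a minimizing region. The boundaries converge smoothly, with multiplicity one, on compact sets.
\end{lem}

All limits of minimizing regions are taken in this sense. The following estimate, also valid for all $h\geq0$, will exclude thin components.

\begin{lem}[Growth]\label{growth}
Let $K$ be a minimizing region, and let $A$ be a component of $K$ or of $\BE\setminus\overline K$. Let $V(\rho)=\Vol(A\cap B_\rho)$, where the balls $B_\rho$ are centered at a point of $A$. Then
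$$V(\rho)\geq V(1)\,e^{(1\pm h)(\rho-1)/2}\qquad\text{for }\rho\geq1,$$
with the sign $+$ if $A\subset K$, and $-$ otherwise.
\end{lem}

\begin{proof}
Compare $K$ with $K\triangle(A\cap B_\rho)$. For almost every $\rho$ this gives $|\partial A\cap B_\rho|\pm hV\leq V'$. The unit vector field $-y\partial_y$ has divergence $1$, so $V\leq|\partial A\cap B_\rho|+V'$. Hence $(1\pm h)V\leq2V'$.
\end{proof}

Let $D\subset\BH^2$ be an open half-plane. Let $(r,s)$ be positively oriented Fermi coordinates along $\partial D$, where $r$ is the signed distance, positive in $D$. The forms $dx/y$ and $\sinh r\,ds$ have the same differential. So there is a function $\zeta$ on $\BE$, unique up to a constant, with
$$d\zeta=dz+2\tau\,(dx/y-\sinh r\,ds).$$
We call $\zeta$ a {\em height} for $D$. In the coordinates $(r,s,\zeta)$ the metric is
\begin{equation}\label{fermi}
dr^2+\cosh^2r\,ds^2+(d\zeta+2\tau\sinh r\,ds)^2 .
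\end{equation}
The function $\zeta-z$ is $4|\tau|$-Lipschitz on $\BH^2$, and its differential depends continuously on $D$. Centering takes heights to heights, and the flip takes heights to negatives of heights.

\begin{lem}\label{height}
Every half-plane has a height with $|\zeta-z|\leq2\pi|\tau|$.
\end{lem}

\begin{proof}
The forms $dx/y$ and $\sinh r\,ds$ are the connection forms of the frames $(y\partial_x,y\partial_y)$ and $(\partial_r,\sech r\,\partial_s)$ of $\BH^2$. Their difference is, up to sign, the differential of the angle between the frames. If $\partial_r=y\partial_y$ at some point, then $\infty$ lies in the open ideal arc of $D$. If $\partial_r=-y\partial_y$ at some point, then $\infty$ lies in the opposite open arc. These cannot both happen. So the angle omits a value mod $2\pi$, and its oscillation is at most $2\pi$.
\end{proof}

We call a region $W$ an {\em inner barrier} if $\F(K\cup W;O)\leq\F(K;O)$ whenever $W\setminus K\Subset O$. We call a region $U$ an {\em outer barrier} if $\F(K\setminus U;O)\leq\F(K;O)$ whenever $K\cap U\Subset O$. Here $K$ is any set of locally finite perimeter.

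Our barriers are bounded by $H$-surfaces invariant under hyperbolic translations. These surfaces are well known \cite{Sa,Pe}. For $H=\tau=0$, the inner barriers are bounded by the surfaces spanning the tall rectangles of \cite{Co1}. We verify the properties we need in Section \ref{secbarrier}.

\begin{lem}[Barriers]\label{barrier}
There are constants $c\geq0$ and $L_0>0$, smooth functions $q_-$ on $(r_*,\infty)$ and $q_+$ on $(-r_*,\infty)$, and for each $L\geq L_0$ a smooth function $q_L$ on an interval $(\lambda_L,\infty)$ with $\lambda_L>r_*$, such that:
\begin{enumerate}
\item[(a)] $q_L\leq q_-\leq q_+$ where defined, and $q_\pm(r)-cr\to0$ as $r\to\infty$.
\item[(b)] As $L\to\infty$, we have $\lambda_L\to r_*$, and $q_L\to q_-$ uniformly on $[r_*+\e,\infty)$ for every $\e>0$.
\item[(c)] Let $r$ and $\zeta$ belong to a half-plane, and let $b-a=L\geq L_0$. Then
$$W=\{r>\lambda_L,\ a-q_L(r)<\zeta<b+q_L(r)\}$$
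is an inner barrier. The sets $U^0=\{r>-r_*\}$,
$$U^+=U^0\cap\{\zeta>b+q_+(r)\},\qquad U^-=U^0\cap\{\zeta<a-q_+(r)\}$$
are outer barriers.
\end{enumerate}
\end{lem}

Finally, we need to recognize a surface from its large scale position.

\begin{defn}
A topological surface $Y\subset\BE$ is {\em $(\rho,\rho')$-trivial} if every nonempty subset of $Y$ of diameter at most $\rho$ lies in a closed disk in $Y$ of diameter at most $\rho'$. Diameters are measured in $\BE$.
\end{defn}

We use the fact that connected orientable surfaces without boundary which are properly homotopy equivalent are homeomorphic. In the noncompact case this is due to Goldman; see \cite{Da} for a proof of a stronger statement. The extension argument below is a standard one, see e.g.\ \cite{Pt}.

\begin{lem}[Recognition]\label{recognize}
Given $R>0$ and a function $\Phi:(0,\infty)\to(0,\infty)$, there is a finite set $\mathcal P\subset(0,\infty)$ with the following property. Let $Y,Y'\subset\BE$ be properly embedded topological surfaces, each within distance $R$ of the other. If both are $(\rho,\Phi(\rho))$-trivial for all $\rho\in\mathcal P$, then they are homeomorphic.
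\end{lem}

\begin{proof}
Triangulate both surfaces with simplices of diameter at most $1$, and put $\Psi(t)=t+\Phi(2t+1)$. Suppose that the boundary of a cell is mapped into $Y$ or $Y'$, within distance $t$ of some simplex $\sigma$. The image has diameter at most $2t+1$. If $2t+1\in\mathcal P$, the image lies in a disk, and the map extends over the cell within distance $\Psi(t)$ of $\sigma$.

Send each vertex of $Y$ to a nearest point of $Y'$, and extend in this way over edges and triangles. This gives a map $F:Y\to Y'$ which moves points by at most $R'=\Psi(\Psi(R))+1$. Define $F':Y'\to Y$ similarly. Now start from $t=2R'$, and extend over the cells $\sigma\times[0,1]$ for $\dim\sigma=0,1,2$. This gives homotopies from $F'F$ and $FF'$ to the identity maps, which move points by a bounded amount. We have used five radii, determined by $R$ and $\Phi$, and we let $\mathcal P$ consist of these.

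As $Y$ and $Y'$ are closed in $\BE$, these maps and homotopies are proper. Properly embedded surfaces in $\BE\cong\BR^3$ are orientable. The fact quoted above therefore applies to each pair of corresponding components.
\end{proof}

\section{Realization of Polyhedral Models}\label{secrealize}

In this section, we associate a model surface to a labeled tree, and show that some minimizing $H$-surface has the same topology.

\medskip
\noindent{\em Notation and Setup:} For $N\geq2$, let $\T\subset\BH^2$ be the regular trivalent tree with geodesic edges of length $N$ meeting at angles $2\pi/3$. The components of $\BH^2\setminus\T$ are the {\em faces}. Put $\delta=\dist(\cdot,\T)$.

The perpendicular bisectors of the three edges at a vertex are ultraparallel, as $\tanh(N/2)>\frac12$. The reflections in them generate a locally finite tiling of $\BH^2$ whose dual graph is $\T$. The common perpendicular of two of these bisectors has distance $\eta<1$ from the vertex, where $\tanh\eta\,\tanh(N/2)=\frac12$. By reflection, it extends to a complete geodesic in a face $f$. This geodesic bounds a half-plane $D_f\subset f$, and the strip $f\setminus D_f$ has width at most $\eta$. Let $r_f$ be the signed distance for $D_f$, and let $\zeta_f$ be a height as in Lemma \ref{height}. Then
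\begin{equation}\label{compare}
r_f\leq\delta\leq r_f+1\quad\text{and}\quad|\zeta_f-z|\leq2\pi|\tau|\qquad\text{over }f.
\end{equation}

As $N\to\infty$, the hexagon formed by the three bisectors and their common perpendiculars converges to an ideal triangle. Consequently, if $N\to\infty$ and we center at points where $\delta$ is bounded, then along a subsequence:

\begin{itemize}
\item[($\ast$)] All faces leave every compact set, except for two or three mutually adjacent ones. Their half-planes converge to the components of the complement of a geodesic, or of a closed ideal triangle.
\end{itemize}
The triangle occurs when the points stay a bounded distance from the vertices.

\begin{defn}[Models]
A {\em labeling} assigns to each face $f$ a set $J_f$, which is either empty or an interval $[a_f,b_f]$, where $a_f$ is an odd integer and $b_f>a_f$ is an even integer.

If $J_f\neq\emptyset$, the {\em roof} and the {\em floor} of $f$ are the graphs $z=Nb_f+c\delta$ and $z=Na_f-c\delta$ over $\overline f$. Here $c$ is the constant of Lemma \ref{barrier}. The {\em wall} of a closed edge $e$ between faces $f$ and $f'$ is $e\times\overline{NJ_f\triangle NJ_{f'}}$. The {\em model} $M$ is the union of all roofs, floors and walls.
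\end{defn}

The parity condition keeps the roof levels $Nb_f$ at distance at least $N$ from all floor levels $Na_{f'}$.

\begin{lem}\label{model}
Every model is a properly embedded topological surface. For each $\rho$ there are $\rho'$ and $N'$ such that every model with $N\geq N'$ is $(\rho,\rho')$-trivial.
\end{lem}

\begin{proof}
We may use the product metric. Let $\Delta$ be a closed round disk centered at $v\in\T$ which meets only the edges through $v$. It is divided into two or three sectors. Let $I$ be a compact interval centered at $z_0$, with lower and upper halves $I_-$ and $I_+$. Assume that each roof or floor over $\Delta$ either misses $\Delta\times I$, or has level $z_0$ and lies in $\Delta\times I$. We claim that $M\cap(\Delta\times I)$ is empty, or is a disk with $(v,z_0)$ in its interior.

By parity and symmetry, we may assume that no floor meets $\Delta\times I$. Let $A_\pm$ be the union of the closed sectors whose faces satisfy $I_\pm\subset NJ_f$. Then $A_+\subset A_-$. As there are at most three sectors, the frontier $\gamma_\pm$ of $A_\pm$ in $\Delta$ is empty or consists of two radii. After flattening the roofs, $M\cap(\Delta\times I)$ becomes
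$$(\gamma_-\times I_-)\ \cup\ (\overline{A_-\setminus A_+}\times\{z_0\})\ \cup\ (\gamma_+\times I_+).$$
If $A_+=A_-$, this is empty or a rectangle. Suppose $A_+\neq A_-$. If both frontiers are empty, it is $\Delta\times\{z_0\}$. If exactly one is empty, it is a sector with a rectangle attached along its two radii. If neither is empty, it consists of one sector and four rectangles, glued cyclically around $(v,z_0)$. This proves the claim. Using small $\Delta$ and $I$, we see that the closed set $M$ is a surface.

Now let $Z\subset M$ have diameter at most $\rho$, let $(p,z)\in Z$, and let $N$ be large compared to $\rho$. If $\delta(p)>\rho$, then $Z$ lies in a single roof or floor. We take the part of it over the closed disk of radius $\rho$ about $p$.

Otherwise, let $v'\in\T$ be closest to $p$. If a vertex lies within $3\rho$ of $v'$, let $\Delta$ be the disk of radius $5\rho$ about that vertex. If not, let $\Delta$ be the disk of radius $2\rho$ about $v'$. Over $\Delta$, roofs and floors stay within $5c\rho$ of their levels. Put $t=(1+5c)\rho$. If $|z-z_0|\leq t$ for some $z_0\in N\BZ$, take $I=[z_0-2t,z_0+2t]$. If not, take $I=[z-\rho,z+\rho]$. Then $Z\subset\Delta\times I$, and the claim gives the required disk.
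\end{proof}

The limits which occur in the proof of the realization principle have the following form.

\begin{defn}[Elementary Regions]\label{elemdef}
Let $D_1,\dots,D_m$ be the components of the complement in $\BH^2$ of a geodesic ($m=2$) or of a closed ideal triangle ($m=3$). Let $r_j$ be their signed distances. Let each $\zeta_j$ be a height for $D_j$, or one of the constants $\pm\infty$. A minimizing region $K$ is {\em elementary}, with these data, if for every $j$
$$\{r_j>r_*,\ \zeta_j<q_-(r_j)\}\subset K,\qquad K\cap\{r_j>-r_*,\ \zeta_j>q_+(r_j)\}=\emptyset .$$
The index $j$ is {\em full} if $\zeta_j=-\infty$, and {\em empty} if $\zeta_j=+\infty$.
\end{defn}

In Lemma \ref{elementary} we prove that $\partial K=\emptyset$ if all indices are full or all are empty, and that $\partial K$ is a plane in every other case.

\begin{thm}[Realization Principle]\label{realize}
There are constants $N_0$ and $R$, depending only on $H$ and $\tau$, such that the following holds. For every $N\geq N_0$ and every labeling, there is a minimizing $H$-surface $\Sigma$ which is homeomorphic to the model $M$, and has Hausdorff distance at most $R$ from it.
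\end{thm}

\noindent{\em Outline of the Proof:} Step 1 produces a minimizer between the barriers. Step 2 describes its pointed limits as $N\to\infty$. Step 3 turns this description into estimates which are independent of the labeling. Step 4 applies the recognition lemma.

\begin{proof}
Let $N\geq\max(2,L_0)$. If $J_f\neq\emptyset$, let $W_f$ and $U_f^\pm$ be the barriers of Lemma \ref{barrier} for $r_f$, $\zeta_f$ and $[a,b]=NJ_f$. If $J_f=\emptyset$, we use only the outer barrier $U_f^0$. This family of barriers is locally finite.

\step{1}{There is a minimizing region $K$ which contains all these inner barriers and misses all these outer barriers.}
By Lemma \ref{barrier}(a), $W_f$ misses $U_f^\pm$. If $f'\neq f$, then $D_f\cap D_{f'}=\emptyset$, so $r_f+r_{f'}\leq0$. Hence $W_f\subset\{r_f>r_*\}$ misses $\{r_{f'}>-r_*\}$. Thus $\mathcal W=\bigcup_fW_f$ misses every outer barrier.

Let $B_n$ be the ball of radius $n$ about $o$. By the direct method, $\F(\cdot\,;B_{n+1})$ has a minimizer among the sets which agree with $\mathcal W$ outside $\overline B_n$. Add to it, one at a time, the finitely many inner barriers which meet $\overline B_n$. Then remove the finitely many outer barriers which meet $\overline B_n$. These operations change nothing outside $\overline B_n$, and do not increase $\F$. The result is therefore a minimizer which respects all the barriers. Let $n\to\infty$ and apply Lemma \ref{gmt}. \hfill$\Box$

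\medskip
For each $N$ and each labeling, choose such a $K$, and put $\Sigma=\partial K$.

\step{2}{Let $N_n\to\infty$. Take any labelings, with regions $K_n$ and models $M_n$, and any points $p_n\in\BE$. Along a subsequence, the regions $K_n$ centered at $p_n$ converge to a region $K_\infty$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\dist(p_n,M_n)\to\infty$, and $\partial K_\infty=\emptyset$.
\item[(ii)] $\dist(p_n,M_n)$ is bounded, and $\partial K_\infty$ is a plane.
\end{enumerate}}
The limit exists by Lemma \ref{gmt}. We pass to further subsequences freely.

Suppose first that $\delta(p_n)\to\infty$, and let $f=f_n$ be the face below $p_n$. Then $r_f(p_n)\to\infty$. If $J_f=\emptyset$, then (i) holds. Otherwise, consider the graphs
$$\zeta_f=N_nb_f+cr_f,\qquad\zeta_f=N_na_f-cr_f .$$
By Lemma \ref{barrier}(a,b), on any ball of fixed radius about $p_n$, the region $K_n$ agrees with the set between these graphs up to a vertical error tending to $0$. There the graphs are uniformly Lipschitz, and their vertical separation is at least $N_n$. By \eqref{compare}, they are at bounded vertical distance from the roof and the floor of $f$. If both graphs move away from $p_n$, we get (i). If not, $\partial K_\infty$ is an entire graph, and we get (ii).

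Now suppose that $\delta(p_n)$ is bounded. Consider the two or three faces given by ($\ast$). Nonempty intervals $N_nJ_f$ have length at least $N_n$. So for each of these faces, the set $N_nJ_f-z(p_n)$ converges to $\emptyset$, to $\BR$, or to a half-line. By parity, upper and lower half-lines cannot both occur. Applying the flip if necessary, we assume that only lower half-lines occur.

We pass to the limit in the barriers, using \eqref{compare} and Lemma \ref{barrier}(b). If the limit set is a half-line, the centered functions $\zeta_f-N_nb_f$ converge to a height $\zeta_j$. Then $W_f$ and $U_f^+$ give the two conditions of Definition \ref{elemdef}. If the limit set is $\BR$, then $W_f$ gives $\{r_j>r_*\}\subset K_\infty$, and the index is full. If it is $\emptyset$, then one of $U_f^0,U_f^+,U_f^-$ gives $K_\infty\cap\{r_j>-r_*\}=\emptyset$, and the index is empty. Hence $K_\infty$ is elementary.

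If all indices are full or all are empty, then all roofs, floors and walls move away from $p_n$. Otherwise a roof, or a wall between a full face and an empty face, stays at bounded distance from $p_n$. Lemma \ref{elementary} gives (i) in the first case and (ii) in the second. \hfill$\Box$

\step{3}{There are $R$ and $N_1$ such that, for $N\geq N_1$, each of $\Sigma$ and $M$ is within distance $R$ of the other. For each $\rho$ there are $\rho'$ and $N'$ such that $\Sigma$ is $(\rho,\rho')$-trivial for $N\geq N'$. These constants do not depend on the labeling.}
If the first statement fails, there are examples with $N_n\to\infty$, and points $p_n$ on one of $\Sigma_n$, $M_n$ whose distance to the other tends to infinity. This contradicts both (i) and (ii).

If the second fails, there are examples with $N_n\to\infty$, and sets $Z_n\subset\Sigma_n$ of diameter at most $\rho$ which lie in no disk in $\Sigma_n$ of diameter at most $n$. Center at points $p_n\in Z_n$. The limit surface contains $o$, so it is a properly embedded plane by Step 2. Hence its intersection with $\overline B_{\rho+1}(o)$ lies in the interior of a compact disk in it. The convergence is smooth and has multiplicity one. So for large $n$, a small normal graph over this disk lies in $\Sigma_n$ and contains $Z_n$. These graphs have bounded diameter, a contradiction. \hfill$\Box$

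\step{4}{For large $N$, the surfaces $\Sigma$ and $M$ are homeomorphic.}
For each $\rho$, let $\Phi(\rho)$ be the larger of the numbers $\rho'$ in Lemma \ref{model} and Step 3. Let $N(\rho)$ be the larger of the numbers $N'$. Let $\mathcal P$ be the finite set which Lemma \ref{recognize} gives for $R$ and $\Phi$. Take $N_0$ to be the maximum of $N_1$ and the numbers $N(\rho)$, $\rho\in\mathcal P$. For $N\geq N_0$, that lemma applies to $\Sigma$ and $M$.
\end{proof}

\section{$H$-Surfaces of Arbitrary Topology}\label{secconstruction}

Fix $N\geq N_0$. By Theorem \ref{realize}, it remains to find a model of each topological type. We first introduce two kinds of special faces and treat finite topology. The resulting picture is close to Richards' description of open surfaces as doubles of planar domains \cite{Ri}.

\subsection{Surfaces with Finite Topology}\label{secfinite}

We give every face the label $[1,4]$, except for some {\em special} faces:
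\begin{itemize}
\item A {\em cut} is a face with label $\emptyset$.
\item A {\em handle} is a pair of adjacent faces with labels $[1,2]$ and $[3,4]$. Their common edge is a {\em handle edge}.
\end{itemize}
We require the closures of two special faces to be disjoint, unless the two form a handle. Let $\Omega$ be $\BH^2$ with the cuts removed. It is a surface with boundary, and it contains $\T$.

Let $\Gamma^+$ be the union of all roofs and of the strips $\partial f\times[2N,4N]$ with $J_f=[1,2]$. Let $\Gamma^-$ be the union of all floors and of the strips $\partial f\times[N,3N]$ with $J_f=[3,4]$. Each of $\Gamma^\pm$ is a copy of $\Omega$ in which strips have been inserted along disjoint lines. The two meet exactly in the rectangles $e\times[2N,3N]$, where $e$ is a handle edge. The model $M$ is obtained from $\Gamma^+\cup\Gamma^-$ by deleting the interiors of these rectangles, and adding the strip $\partial f\times[N,4N]$ for each cut $f$. Deleting the interior of a common rectangle amounts to joining $\Gamma^+$ and $\Gamma^-$ by a tube.

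Let $Q\subset\Omega$ be a compact subsurface whose frontier in $\Omega$ is transverse to $\T$, and misses the vertices and the handle edges. The description above gives:

\begin{itemize}
\item[($\ast\ast$)] $M\cap\Pi^{-1}(Q)$ is homeomorphic to the double of $Q$ along $Q\cap\partial\Omega$, with one tube joining the two copies of $Q$ for each handle edge in $Q$.
\end{itemize}
This surface is orientable, as $M$ is.

Call a closed topological disk $\Delta\subset\BH^2$ {\em good} if $\Delta\cap\T$ is nonempty and connected, and $\partial\Delta$ is transverse to $\T$ and misses the vertices. Such a disk is obtained by joining the consecutive tips of a compact subtree by arcs in the faces. It meets each closed face in a disk or not at all. Every compact set lies in the interior of a good disk.

Now choose $k\geq1$ cuts and $g\geq0$ handles. Let $\Delta$ be a good disk which meets all the cuts and contains all the handle edges in its interior. Then $\Omega\cap\Delta$ is a disk which meets $\partial\Omega$ in $k$ arcs. By ($\ast\ast$), the part of $M$ over $\Delta$ has genus $g$ and $k$ boundary circles. Passing to larger good disks only adds collars. So $M$, and hence $\Sigma$, is a surface of genus $g$ with $k$ ends.

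\subsection{Surfaces with Infinite Topology}

By \cite{FMM}, a connected open orientable surface $S$ of infinite topology has a {\em simple exhaustion} $S_1\subset S_2\subset\cdots$ by compact subsurfaces. This means that $S_1$ is a disk, and each component of $S_{n+1}\setminus\operatorname{int}S_n$ has exactly one boundary circle in $\partial S_n$. Moreover, one of these components is a pair of pants or a torus with two holes, and the others are annuli.

\begin{proof}[Proof of Theorem \ref{main1}]
By Section \ref{secfinite}, we may assume that $S$ has infinite topology. Fix a simple exhaustion. We choose good disks $\Delta_n$ and special faces inductively, together with compatible homeomorphisms
$$S_n\to M^n=M\cap\Pi^{-1}(\Delta_n).$$
At stage $n$ there will be finitely many special faces. All cuts will meet $\Delta_n$, and all handle edges will lie in its interior. Special faces chosen later will have closures disjoint from $\Delta_n$, so they will not change $M^n$.

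Start with one cut, and a good disk $\Delta_1$ which meets it. By ($\ast\ast$), $M^1$ is a disk.

Suppose stage $n$ is complete. The boundary circles of $M^n$ correspond to the arcs of $\Omega\cap\partial\Delta_n$. Let $\beta$ be the arc corresponding to the circle of $\partial S_n$ along which the nonannular piece is attached. Some component of $\T\setminus\Delta_n$ starts on $\beta$, and it is an infinite binary tree. The boundaries of the special faces chosen so far are finitely many lines in $\T$. So this component has an infinite binary subtree which avoids them. That subtree contains the entire boundaries of two adjacent faces $f,f'$. Their closures miss $\Delta_n$ and the closures of all earlier special faces.

\smallskip
\noindent{\em Adding an end.} If the nonannular piece is a pair of pants, declare $f$ a cut. Choose a good disk $\Delta_{n+1}$ which meets $f$.

\smallskip
\noindent{\em Adding genus.} If it is a torus with two holes, declare $f,f'$ a handle. Choose a good disk $\Delta_{n+1}$ with the new handle edge in its interior.

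\smallskip
In both cases, we also require the interior of $\Delta_{n+1}$ to contain $\Delta_n$ and the disk of radius $n$ about $\Pi(o)$. Each old cut crosses the annulus $\Delta_{n+1}\setminus\operatorname{int}\Delta_n$ in one band. Removing these bands leaves one rectangle for each arc of $\Omega\cap\partial\Delta_n$.

By ($\ast\ast$), the part of $M$ over each rectangle is an annulus, except for the rectangle at $\beta$. In the first case, that rectangle loses a notch along its outer side, and we get a pair of pants. In the second case, it contains one handle edge, and we get a torus with two holes. Each piece is attached to $M^n$ along a single circle. Hence the homeomorphism $S_n\to M^n$ extends to a homeomorphism $S_{n+1}\to M^{n+1}$.

The disks $\Delta_n$ exhaust $\BH^2$, so the final labeling has a model homeomorphic to $S$. Theorem \ref{realize} gives a properly embedded minimizing $H$-surface homeomorphic to this model.
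\end{proof}

\section{Final Remarks}\label{secremarks}

\subsection{The Range of $H$}

The growth estimate also shows that the constant $\frac12$ is optimal.

\begin{thm}\label{sharp}
If $H>\frac12$, there is no nonempty minimizing $H$-surface in $\BE(-1,\tau)$.
\end{thm}

\begin{proof}
By Lemma \ref{growth}, the volume of a nonempty minimizing region grows at least like $e^{(1+h)\rho/2}$. On the other hand, $B_\rho$ lies over a hyperbolic disk of radius $\rho$, and its height is $O(\rho)$. So $\Vol(B_\rho)=O(\rho e^\rho)$, and $h\leq1$.
\end{proof}

At $H=\frac12$ the constants $r_*$ and $c$ become infinite, and our construction gives nothing.

\medskip
\noindent{\bf Question:} {\em Which topological types occur among the properly embedded surfaces with $H=\frac12$ in $\BHH$? Which of them occur among the minimizing ones?}

\subsection{Geometry of the Examples}

By Lemma \ref{gmt} and homogeneity, the second fundamental forms of our surfaces are bounded in terms of $H$ and $\tau$ alone. By Step 3 of Theorem \ref{realize}, given $\ell>0$ we can choose $N$ so large that every loop in $\Sigma$ of length at most $\ell$ is contractible. In particular, if $S$ is not simply connected, we obtain infinitely many noncongruent examples homeomorphic to $S$.

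\section{Appendix}

Here we prove the two postponed lemmas.

\subsection{Construction of the Barriers}\label{secbarrier}

\begin{proof}[Proof of Lemma \ref{barrier}]
Put $w(r)=\sqrt{1+4\tau^2\tanh^2r}$. In the metric \eqref{fermi}, the upward unit normal field $X$ of the graphs $\zeta=u(r)+\text{const}$ satisfies
$$\dv X=-\frac1{\cosh r}\Big(\frac{u'\cosh r}{\sqrt{w^2+u'^2}}\Big)'.$$
Hence $\dv X=-h$ if $u'=m_d$ for a constant $d$, where
$$m_d=\frac{w\,\sigma_d}{\sqrt{1-\sigma_d^2}},\qquad\sigma_d(r)=h\tanh r+d\sech r.$$

Let $d_*=\sqrt{1-h^2}$. By the Cauchy--Schwarz inequality, $|\sigma_{\pm d_*}|<1$ except at $r=\pm r_*$, where $1\mp\sigma_{\pm d_*}$ has a double zero. Put $\lambda(\pm d_*)=\pm r_*$. For $d>d_*$ we have $\sigma_d(r_*)>1$, and
$$\sigma_d'=h-\sigma_d\tanh r=(h-d\sinh r)\sech^2r<0\qquad\text{on }(r_*,\infty).$$
So $\sigma_d$ decreases to $h$, and equals $1$ at a unique point $\lambda(d)>r_*$. The function $\lambda$ maps $(d_*,\infty)$ onto $(r_*,\infty)$, and $\lambda'>0$.

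Let $c=h\sqrt{1+4\tau^2}/d_*$. Then $m_d=c+O(e^{-r})$ as $r\to\infty$, locally uniformly in $d$. For $d=-d_*$ or $d\geq d_*$, define
$$Q_d(r)=cr-\int_r^\infty(m_d-c),\qquad r>\lambda(d).$$
Set $q_-=Q_{d_*}$ and $q_+=Q_{-d_*}$. As $m_d$ increases with $d$, the function $Q_d$ decreases with $d$. Because of the double zeros, $q_-\to-\infty$ as $r\searrow r_*$, and $q_+\to+\infty$ as $r\searrow-r_*$. Also, $Q_d\to q_-$ uniformly on $[r_*+\e,\infty)$ as $d\searrow d_*$.

For $d>d_*$ the zero of $1-\sigma_d$ at $\lambda(d)$ is simple. So $\ell(d)=-Q_d(\lambda(d))$ is finite, and it is continuous in $d$. Since $Q_d$ increases in $r$, we have $\liminf_{d\searrow d_*}\ell(d)\geq-q_-(r)$ for every $r>r_*$. Thus $\ell(d)\to\infty$ as $d\searrow d_*$. For all large $L$ we can therefore choose $d=d(L)\in(d_*,d_*+1]$ with $2\ell(d)=L$. Necessarily $d(L)\to d_*$ as $L\to\infty$. With $q_L=Q_{d(L)}$ and $\lambda_L=\lambda(d(L))$, we obtain (a) and (b).

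For (c), we first find a smooth unit field $X$ on $\overline W$ which is the outward normal on $\partial W$ and has $\dv X=-h$. After adding a constant to $\zeta$, we have $W=\{|\zeta|<u_{d(L)}(r)\}$, where $u_d(r)=\int_{\lambda(d)}^rm_d$. Consider the surfaces $|\zeta|=u_d(r)$ for $d>d_*$. Near $\zeta=0$, they are given by the solutions $r(\zeta)$ of
$$r''=\tfrac12\,\partial_r\Big(\frac{1-\sigma_d^2}{w^2\sigma_d^2}\Big),\qquad r(0)=\lambda(d),\quad r'(0)=0.$$
So they are smooth, and depend smoothly on $d$. Since $(r,s,\zeta)\mapsto(r,-s,-\zeta)$ is an isometry, both halves have the same mean curvature. Using $\sigma=\sigma_d$ as the variable of integration gives
$$u_d(r)=\int_{\sigma_d(r)}^1\frac{\sigma}{\sqrt{1-\sigma^2}}\cdot\frac{\sqrt{\theta^{-2}+4\tau^2}}{\sigma-h/\theta}\,d\sigma,\qquad\theta=\tanh\big(\sigma_d^{-1}(\sigma)\big).$$
The integrand is positive and does not increase with $\theta$. Both $\theta$ and the lower limit have positive derivative in $d$. Hence $\partial_du_d<0$. Also $\lambda'>0$ and $\lambda(d)\to\infty$ as $d\to\infty$. Therefore these surfaces smoothly foliate an open set containing $\overline W$. We take $X$ to be their outward unit normal field.

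If $W\setminus K\Subset O$, the divergence theorem for $X$ on $W\setminus K$ gives
$$\Per(K\cup W;O)-\Per(K;O)\leq\int_{W\setminus K}\dv X=-h\Vol(W\setminus K).$$
So $W$ is an inner barrier.

Similarly, let $U$ be a region whose outward normal extends to a smooth unit field $X$ on $\overline U$ with $\dv X\leq h$. If $K\cap U\Subset O$, then
$$\Per(K\setminus U;O)-\Per(K;O)\leq\int_{K\cap U}\dv X\leq h\Vol(K\cap U),$$
so $U$ is an outer barrier. For $U^0$ we take $X=-\partial_r$, whose divergence is $-\tanh r\leq h$. The boundary of $U^+$ is the graph of $b+q_+$, because $q_+\to\infty$ at $-r_*$. Here we take the downward unit normal field of the vertical translates of this graph, which has divergence $h$. The case of $U^-$ follows by symmetry.
\end{proof}

\subsection{Topology of Elementary Regions}

The main point of the next proof is that an elementary region is monotone in the vertical direction. For this we use the sliding method, in the spirit of \cite{BHM}.

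\begin{lem}\label{elementary}
Let $K$ be an elementary region. If all indices are full, then $K=\BE$. If all are empty, then $K=\emptyset$. In every other case, $\partial K$ is a plane.
\end{lem}

\begin{proof}
We start with three observations.

\smallskip
(A) {\em Center a sequence of elementary regions at points where $\max_jr_j$ is bounded above. Then a subsequence converges to an elementary region.} Indeed, the geodesics or triangles subconverge. A triangle may degenerate to a geodesic, in which case one half-plane escapes and we drop its index. The remaining $\zeta_j$ subconverge to heights or to $\pm\infty$. The inclusions of Definition \ref{elemdef} pass to the limit.

\smallskip
(B) {\em There is $R_1>r_*$ such that $\langle\nu,\xi\rangle>0$ on $\partial K\cap\{r_j>R_1\}$ for all $j$.} To see this, center at any points of $\partial K$ where $r_j\to\infty$. By Lemma \ref{barrier}(a), a subsequence converges to the region below an entire Lipschitz graph. This graph is smooth by Lemma \ref{gmt}, so $\langle\nu,\xi\rangle>0$ on it, and (B) follows from smooth convergence. Thus, in $\{r_j>R_1\}$, the downward vertical ray from a point of $K$ stays in $K$. The upward ray from a point of $\BE\setminus\overline K$ stays in $\BE\setminus\overline K$.

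\smallskip
(C) {\em Every component of $K$ or of $\BE\setminus\overline K$ meets some $\{r_j>R_1\}$.} Indeed, $\{\max_jr_j\leq R_1\}$ lies over a bounded neighborhood of at most three geodesics. So it has quadratic volume growth, while the components have exponential growth by Lemma \ref{growth}.

\smallskip
The first two assertions of the lemma follow from (C). From now on we are in the remaining case, so $\partial K\neq\emptyset$.

For $\Lambda\subset\{1,\dots,m\}$, define a vertically invariant region $C(\Lambda)$ as follows. It is $\emptyset$ if $\Lambda=\emptyset$, and $\BE$ if $\Lambda$ contains every index. It is $\{r_i>r_*\}$ if $\Lambda=\{i\}$, and $\{-r_k>r_*\}$ if $k$ is the only index missing from $\Lambda$. For $m=2$ the last two definitions agree. Since $r_i+r_k\leq0$ for $i\neq k$, the region $C(\Lambda)$ increases with $\Lambda$. Put
$$K_{top}=C(\{j\mid j\text{ is full}\}),\qquad K_{bot}=C(\{j\mid j\text{ is not empty}\}).$$

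\step{1}{$K_{top}\subset K\subset K_{bot}$. Moreover, $T_tK\to K_{bot}$ and $T_{-t}K\to K_{top}$ as $t\to\infty$.}
The first inclusion is immediate from the definition, unless $m=3$ and exactly two indices, say $1$ and $2$, are full. In that case put $r=-r_3$, and let $\bar r=\sup_{\BE\setminus K}r$. Center at points $p_n\notin K$ with $r(p_n)\to\bar r$. Any limit region $K'$ omits $o$.

Note that $r_1,r_2\leq r_*$ at $p_n$. If $\bar r=\infty$, then by (A) we get an elementary limit with two indices, both full. This limit is $\BE$, a contradiction. So $\bar r$ is finite. Then $K'$ contains $\{r>\bar r\}$, where $r$ now denotes the limiting distance function, and the two boundaries touch at $o$. The outward normal of $\{r>\bar r\}$ has divergence $-\tanh\bar r$. Comparing mean curvatures at $o$ gives $-\tanh\bar r\geq-h$. Hence $\bar r\leq r_*$, as required.

The second inclusion is immediate unless $m=3$ and exactly two indices, say $1$ and $2$, are empty. Let $\underline r=\inf_Kr_3$, and center at points of $K$ where $r_3\to\underline r$. If $\underline r=-\infty$, the limit has two empty indices, and yet has $o$ in its closure. This is impossible. So the limit lies in $\{r_3>\underline r\}$ and touches its boundary. This gives $-h\geq-\tanh\underline r$, that is, $\underline r\geq r_*$.

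In particular, an elementary region all of whose indices are full or empty equals the corresponding $C(\Lambda)$. By (A), this applies to every subsequential limit of $T_{\pm t}K$, which proves the last statement. \hfill$\Box$

\step{2}{$\partial K$ is connected.}
By (B) and (C), each component of $K$ contains a downward ray in some $\{r_j>R_1\}$, where $j$ is not empty. This ray lies in the connected open set $K_{bot}$. Given two such rays, join them by a compact arc in $K_{bot}$. By Step 1, a sufficiently low vertical translate of the arc lies in $K$. It still joins the two rays, so $K$ is connected.

The same argument, with upward rays and the connected set $\BE\setminus\overline{K_{top}}$, shows that $\BE\setminus\overline K$ is connected. If $\partial K$ had two components, some loop would therefore cross one of them exactly once. This is impossible, as $\BE$ is simply connected. \hfill$\Box$

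\step{3}{$T_{-t}K\subset K$ for all $t>0$.}
Let $\mu(t)=\sup\{\dist(p,K)\mid p\in T_{-t}K\}$. Since $K$ is the interior of its closure, $\mu(t)=0$ if and only if $T_{-t}K\subset K$. Suppose the statement is false, and let
$$t_0=\sup\{t>0\mid\mu(t)>0\}\in(0,\infty].$$
Choose $t_n\to t_0$ with $\mu_n=\mu(t_n)>0$. If $t_0$ is finite, then letting $t\searrow t_0$ gives $T_{-t_0}K\subset K$.

\smallskip
\noindent{\bf Claim:} {\em Let $p_n\in T_{-t_n}K\setminus K$, and center at $p_n$. Along a subsequence, $K$ and $T_{-t_n}K$ converge to the same region $\{r>r_*\}$, for some half-plane, and $o$ lies on its boundary.}
\smallskip

By (B), $\max_jr_j(p_n)\leq R_1$. So by (A), the two sequences subconverge to elementary regions $K'$ and $K''$ with the same half-planes. We have $o\notin K'$ and $o\in\overline{K''}$.

If $t_0<\infty$, then $K''=T_{-t_0}K'\subset K'$. Suppose $t_0=\infty$. The data of $T_{-t_n}K$ are $\zeta_j+t_n$. Hence every index which is not full for $K'$ is empty for $K''$. By Step 1,
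$$K''\subset K''_{bot}\subset K'_{top}\subset K'.$$

In both cases $K''\subset K'$, and the boundaries touch at $o$ with the same outward normal. They are connected by Step 2. The strong maximum principle gives $K'=K''$. If $t_0=\infty$, the inclusions above now give $K'=K'_{top}$. If $t_0<\infty$, then $K'$ is invariant under $T_{t_0}$, and $K'=K'_{top}$ by the last statement of Step 1. Since $\partial K'\neq\emptyset$, the Claim follows.

\smallskip
The Claim applies to every subsequence and every choice of $p_n$, and it gives $\dist(p_n,K)\to0$. Hence $\mu_n\to0$. Now choose $p_n\in T_{-t_n}K$ with $\dist(p_n,K)\geq(1-\frac1n)\mu_n$, and apply the Claim again.

By \eqref{fermi}, the cylinder $P=\{r=r_*\}$ is flat. Let $\mathbf x=(x_1,x_2)$ be Euclidean coordinates on $P$ centered at $o$. Near the disk $|\mathbf x|\leq2$, the centered copies of $K$ and $T_{-t_n}K$ have the form
$$\{r>r_*+\varphi_n(\mathbf x)\}\qquad\text{and}\qquad\{r>r_*+\psi_n(\mathbf x)\},$$
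where $\varphi_n,\psi_n\to0$ smoothly. Put $v_n=(\varphi_n-\psi_n)/\mu_n$. By the choice of $p_n$, we have $\psi_n(0)<0$ and $\varphi_n(0)\geq(1-\frac1n)\mu_n$. So $v_n(0)\geq1-\frac1n$. The function $r-r_*-\varphi_n$ is $(1+o(1))$-Lipschitz near the disk, and each point of the second graph is within $\mu_n$ of the first region. So $v_n\leq1+o(1)$ on $|\mathbf x|\leq1$.

Both graphs satisfy the same mean curvature equation. Its linearization at $P$ is $\partial_1^2+\partial_2^2-(1-h^2)$, because the parallel cylinders have $\dv\partial_r=\tanh r$, and $\tanh'(r_*)=1-h^2$. Hence $v_n$ solves a homogeneous linear elliptic equation whose coefficients converge uniformly to those of this operator.

Let $\e=(1-h^2)/8$. For large $n$, the function $v_n-\e|\mathbf x|^2$ attains its maximum over $|\mathbf x|\leq1$ at an interior point. At that point $v_n=1+o(1)$, $|Dv_n|\leq2\e$ and $D^2v_n\leq2\e\,\mathrm{Id}$. The equation gives
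$$0\leq4\e-(1-h^2)+o(1),$$
which is a contradiction. \hfill$\Box$

\step{4}{$\partial K$ is a plane.}
By Step 3, the Jacobi field $\langle\nu,\xi\rangle$ is nonnegative on the connected surface $\partial K$. By the maximum principle, it is identically zero or everywhere positive. In the first case $K$ is vertically invariant. Then $K=K_{top}$ by Step 1, and $\partial K$ is the vertical cylinder over a line $\{r=r_*\}$.

In the second case, each vertical line meets $\partial K$ at most once. So $\partial K$ is a graph over a connected open set $G\subset\BH^2$. We have
$$G=\Pi(K_{bot})\setminus\overline{\Pi(K_{top})}.$$
Indeed, the inclusions of Step 1 and the openness of $G$ show that $G$ is contained in the right side. The limits in Step 1 show that every vertical line over the right side passes from $K$ to its complement. Thus $\BH^2\setminus G$ is a union of at most two connected unbounded sets. Hence $G$ is simply connected, and $\partial K$ is a plane.
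\end{proof}

\end{document}
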